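\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathscr H}
\newcommand{\sF}{\mathscr F}
\newcommand{\sP}{\mathscr P}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Fractional plateaus in twisted multilayer graphene]{Fractional plateaus and exclusion statistics in twisted multilayer graphene}
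\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study electrons in the flat bands of two twisted $n$-layer stacks of graphene, in the chiral limit and at the first magic angle, with a repulsive interaction of range $d$. We determine their low temperature thermodynamics as $d\to0$, uniformly in the volume. In each window $d^{2r}\ll T\ll d^{2r-2}$ the electrons obey the Haldane--Wu equation of state. For one flavor the exclusion parameter is $nr+1$ for even $r$ and $nr$ for odd $r$. When the chemical potential dominates the temperature, the density locks to a fractional plateau. For $r=2$ and magnetic flux $\phi$ per cell, the plateau is at $(1+n|\phi|)/(2n+1)$, which is the St\v{r}eda line of a fractional Chern insulator with Hall conductance $n/(2n+1)$. No many-body spectral gap is assumed. The main tool is a polynomial approximation theorem for Laughlin-type functions of a large number of variables.
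\end{abstract}

\maketitle

\section{Introduction}
Two stacks of $n$ graphene layers, each Bernal-stacked and twisted against the other, are described in the chiral limit \cite{TKV19,WL22,LVK22} by the twisted multilayer graphene (TMG) Hamiltonian
\begin{equation}
\label{eq:H}
H=\begin{pmatrix}0&D_n^*\\ D_n&0\end{pmatrix},\qquad
D_n=\begin{pmatrix}D(\alpha)&t_1T_+&&\\ t_1T_-&D(0)&\ddots&\\ &\ddots&\ddots&t_{n-1}T_+\\ &&t_{n-1}T_-&D(0)\end{pmatrix}.
\end{equation}
Here the $t_j$ are nonzero constants, $T_+=\diag(1,0)$, $T_-=\diag(0,1)$, and
\[
D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},\qquad
U(z)=\sum_{j=0}^2\omega^je^{\frac12(z\bar\omega^j-\bar z\omega^j)},
\]
with $D_{\bar z}=-i\partial_{\bar z}$ and $\omega=e^{2\pi i/3}$. The moir\'e lattice $\Lambda$ consists of the points $\mathbf a=\frac43\pi i\omega(a_1+\omega a_2)$, $a_j\in\ZZ$, and its dual is $\Lambda^*=\sqrt3(\ZZ\oplus\omega\ZZ)$. Let $L^2_0$ be the space of $u\in L^2_{\rm loc}(\CC;\CC^{2n})$ such that
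\[
\diag(\omega^{a_1+a_2},1,\dots,\omega^{a_1+a_2},1)\,u(z+\mathbf a)=u(z),\qquad \mathbf a\in\Lambda .
\]
The bands of $H$ are $\pm E_j(\alpha;k)$, where $E_1\le E_2\le\cdots$ are the singular values of $D_n+k$ on $L^2_0$.

Li and Yang \cite{LY25} proved that at zero energy these bands touch to order $n$, contain a Dirac cone, or are flat. The model was introduced for the sake of the last case. Its flat bands have Chern numbers $\pm n$, and interacting electrons in them are expected to form fractional quantum Hall liquids without a magnetic field. This paper concerns that expectation. We call $\alpha$ an \emph{isolated magic angle} if
\begin{equation}
\label{eq:iso}
E_1(\alpha;k)=0<E_2(\alpha;k)\quad\text{for all }k\in\CC .
\end{equation}

\begin{rem}
The first magic angle $\alpha_1\simeq0.586$ satisfies \eqref{eq:iso} for every $n$ and all nonzero $t_j$; see Proposition \ref{prop:first}.
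\end{rem}

We work on the torus $\TT_L=\CC/L\Lambda$, $L\in3\mathbb N$, which has $L^2$ moir\'e cells. To read off a Hall conductance we allow a magnetic field with $\phi$ flux quanta per cell, where $|\phi|<1/n$ and $\phi L^2\in\ZZ$. The value $\phi=0$ is included. Thus $H_\phi$ is defined by \eqref{eq:H} with $D_n$ replaced by
\[
D_{n,\phi}=D_n-ibz,\qquad b=\pi\phi/|\CC/\Lambda|,
\]
and with the boundary condition $u(z+\mathbf a)=e^{ib\operatorname{Im}(\bar{\mathbf a}z)}u(z)$ for two generators $\mathbf a$ of $L\Lambda$. With $g\ge1$ flavors (for instance $g=2$ for spin), the flat band space and its Fock space are
\[
\sH=\CC^g\otimes\ker H_\phi,\qquad \sF=\bigoplus_{N\ge0}{\textstyle\bigwedge^N}\sH .
\]
Both flat bands, of opposite Chern numbers, are kept. Let $\cN$ be the number operator.

Fix an even function $v\ge0$ on $\CC$ which has finite moments of all orders $\ge0$ and is bounded below by a positive constant near $0$. The screened Coulomb potential $e^{-|z|}/|z|$ is an example. The many-body Hamiltonian $\cV$ is the compression to $\bigwedge^N\sH$ of multiplication by
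\[
\sum_{i<j}\sum_{\mathbf a\in L\Lambda}v_d(z_i-z_j+\mathbf a),\qquad v_d(z)=d^{-2}v(z/d).
\]
We put $\mathcal Z=\tr_{\sF}e^{-(\cV-\mu\cN)/T}$ and write $\langle\cN\rangle$ for the mean particle number in the Gibbs state, or in any ground state of $\cV-\mu\cN$ if $T=0$.

All limits are taken along an arbitrary sequence of parameters such that
\begin{equation}
\label{eq:lim}
L\to\infty,\qquad d\to0,\qquad \phi\to\phi_0\in(-1/n,1/n),
\end{equation}
and $a\ll a'$ means $a/a'\to0$. There is no relation between $L$ and $d$, so the thermodynamic limit may be taken first. For an integer $r\ge1$ we set
\[
\gamma=\begin{cases}gnr+1,&r\text{ even},\\ gnr,&r\text{ odd},\end{cases}\qquad
M=g(1+n|\phi_0|),\qquad \nu_r=\frac M\gamma ,
\]
and for $\xi\in\RR$ we define
\begin{equation}
\label{eq:y}
p(\xi)=M\log y,\quad\text{where }y>1\text{ solves }\ y^\gamma-y^{\gamma-1}=e^\xi .
\end{equation}
Our main result is the following.

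\begin{theo}
\label{thm:main}
Let $\alpha$ be an isolated magic angle and let $r\ge1$. In the limit \eqref{eq:lim}:
\begin{enumerate}
\item\label{p1} Suppose that $N/L^2\to\nu$ and $d^{2r}\ll E\ll d^{2r-2}$, $E>0$. Let $\mathfrak n$ be the number of eigenvalues of $\cV$ on $\bigwedge^N\sH$ in $[0,EL^2]$. If $\nu<\nu_r$, then
\[
\log\mathfrak n=\log\binom{\lfloor ML^2\rfloor-(\gamma-1)N}{N}+o(L^2).
\]
If $\nu>\nu_r$, then eventually $\mathfrak n=0$.
\item\label{p2} If $d^{2r}\ll T\ll d^{2r-2}$, $T>0$, and $\mu/T\to\xi\in\RR$, then
\[
\frac{\log\mathcal Z}{L^2}\to p(\xi),\qquad
\frac{\langle\cN\rangle}{L^2}\to p'(\xi)=\frac{M}{\gamma+(y-1)^{-1}} .
\]
\item\label{p3} If $d^{2r}\ll\mu\ll d^{2r-2}$, $\mu>0$, and $0\le T\ll\mu$, then
\[
\frac{\langle\cN\rangle}{L^2}\to\nu_r=\frac{g(1+n|\phi_0|)}{\gamma}.
\]
\end{enumerate}
Parts \eqref{p2} and \eqref{p3} remain true if one adds to $\cV$ a self-adjoint operator $\mathcal W$ which commutes with $\cN$ and satisfies $\|\mathcal W\|\ll\max(T,\mu)L^2$.
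\end{theo}

The binomial coefficient in part \eqref{p1} is Haldane's count of states for particles with exclusion parameter $\gamma$ \cite{Hal91}. Part \eqref{p2} is the corresponding equation of state \cite{Wu94,DO94}. Here both are derived from electrons with a pair potential. Part \eqref{p3} says that the density, as a function of $\log\mu/\log d$, converges to a staircase with rational steps when $\phi_0=0$. The operator $\mathcal W$ can represent weak disorder or a small band dispersion.

If $d\to0$ at fixed $L$, these statements reduce to counting wave functions which vanish to order $r$ when two particles meet. The difficulty is the opposite order of limits. A positive density of pairs then violates the vanishing condition, and one has to show that approximate solutions are not exponentially more numerous than exact ones. This is Theorem \ref{thm:entropy} below.

The theorem is asymptotic in $d$ and gives no rate. We do not prove a spectral gap, or exact quantization at a fixed $d>0$.

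\smallsection{Predictions for experiments}
By the St\v{r}eda formula \cite{Str82}, the Hall conductance on a plateau, in units of $e^2/h$, is the derivative of the density in $\phi$. This is how fractional Chern insulators were identified in twisted bilayer graphene \cite{XPP21}. Part \eqref{p3} gives the value $\pm gn/\gamma$; see Table \ref{tab}. The sign follows that of the field and the value does not vanish as $\phi_0\to0$, as expected of an anomalous Hall effect. Moreover,
\[
\nu_r-p'(\xi)\sim M\gamma^{-2}e^{-\xi/\gamma},\qquad \xi=\mu/T\to+\infty ,
\]
which is the activation law of holes of charge $1/\gamma$. For $g=1$, $r=2$ this charge is $1/(2n+1)$. These predictions apply when the interaction is screened well below the moir\'e length.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
&$r=1$&$r=2$&$r=3$&$r=4$\\ \hline
$n=1$&$(1,\,1)$&$(1/3,\,1/3)$&$(1/3,\,1/3)$&$(1/5,\,1/5)$\\
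$n=2$&$(1/2,\,1)$&$(1/5,\,2/5)$&$(1/6,\,1/3)$&$(1/9,\,2/9)$\\
$n=3$&$(1/3,\,1)$&$(1/7,\,3/7)$&$(1/9,\,1/3)$&$(1/13,\,3/13)$
\end{tabular}
\medskip
\caption{Zero-field filling and St\v{r}eda slope of the first plateaus, $g=1$.}
\label{tab}
\end{table}

\smallsection{Physical background and related works}
Haldane \cite{Hal83} and Trugman--Kivelson \cite{TK85} found that Laughlin states become exact for short range interactions in a Landau level. The expansion in the range $d$ comes from \cite{TK85}. Ledwith--Tarnopolsky--Khalaf--Vishwanath \cite{LTKV20} carried the idea to chiral twisted bilayer graphene, and Sheffer--Stern \cite{SS21} included a magnetic field. For TMG, Wang--Liu \cite{WL22} found fractional ground states numerically. Wang--Klevtsov--Liu \cite{WKL23} and Dong et al.\ \cite{DLK23} decomposed the flat band into $n$ components resembling Landau levels and wrote down exact zero modes of contact interactions. The fractions in Table \ref{tab} and the trial states of Section \ref{sec:trial} are, in substance, theirs. Counting rules for zero modes in bands of higher Chern number were obtained from the thin torus limit by Wu--Regnault--Bernevig \cite{WRB14}.

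The mathematical theory of the one-particle model is developed in \cite{BEWZ22,BHZ23,Yan23,LY25}. Its relation to holomorphic vector bundles is used by Dyatlov--Zeng--Zworski \cite{DZZ25}.

On the many-body side, Lewin--Seiringer \cite{LS09} and Seiringer--Yngvason \cite{SY20} derived contact interactions in a Landau level from short range potentials, with estimates that are not uniform in the particle number. Lieb--Rougerie--Yngvason \cite{LRY19} bounded the density of exact zero modes, and we use their screening regions in Section \ref{sec:approx}. A uniform spectral gap was recently proved for the $V_1$ pseudopotential in the lowest Landau level \cite{Ope26}; see also \cite{SK26}. Liu--Zhu \cite{LZ26} extended it to bands of Chern number one which are close enough to that level. We know of no such result for the bands of \eqref{eq:H}, and Moitra--Sodemann Villadiego \cite{MS26} argue that Laughlin states in strongly inhomogeneous ideal bands can be gapless. Positivity of the energy density of Laughlin parent Hamiltonians at any fixed excess filling is obtained in the preprint \cite{Pre26}. It is a counterpart of the last assertion of part \eqref{p1}.

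Our proof needs no smallness of the inhomogeneity of the band. It applies equally to the lowest Landau level (Remark \ref{rem:LLL}). To our knowledge, the eigenvalue count and the equation of state for general $r$ are new in that case as well.

\smallsection{Structure of the paper}
Section \ref{sec:one} describes the flat band space. Section \ref{sec:trial} constructs many states of small energy. Section \ref{sec:approx}, which can be read on its own, proves the approximation theorem. Section \ref{sec:entropy} uses it to bound the entropy of all states of small energy, and Section \ref{sec:end} deduces Theorem \ref{thm:main}.

\section{Flat bands of TMG Hamiltonians}
\label{sec:one}
In this section, we verify \eqref{eq:iso} at the first magic angle and describe $\sH$ by entire functions. Constants $C,c>0$ may depend on $n,g,r,v,\alpha,t_j,\phi_0$, but not on $L$, $d$ or the state. We write $\DD(\zeta,R)$ for an open disk, $\DD_R=\DD(0,R)$ and $\DD=\DD_1$.

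\subsection{A symmetry and the first magic angle}
Write $D_n=2D_{\bar z}+V$ and put
\[
J=\diag(\mathsf e,-\mathsf e,\dots,(-1)^{n-1}\mathsf e),\qquad \mathsf e=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The diagonal blocks of $V$ are traceless and $T_\pm\mathsf e=\mathsf eT_\mp$. Hence, for any scalar function $\vartheta$,
\begin{equation}
\label{eq:J}
V^TJ+JV=0,\qquad (D_n+\vartheta)^*J\bar u=-J\,\overline{(D_n-\vartheta)u}.
\end{equation}

By \cite[Theorem 3]{BHZ23}, the smallest positive magic angle $\alpha_1$ lies in $(0.583,0.589)$ and satisfies \eqref{eq:iso} for $n=1$.

\begin{prop}
\label{prop:first}
Condition \eqref{eq:iso} holds at $\alpha=\alpha_1$ for all $n$ and all nonzero $t_j$.
\end{prop}

\begin{proof}
Let $n\ge2$. We must show that $\dim\ker_{L^2_0}(D_n+k)=1$ for all $k$. An element $(u_1,w_1,\dots,u_n,w_n)$ of this kernel satisfies, with $t_nu_{n+1}=0$ and $2\le j\le n$,
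\begin{gather*}
(D(\alpha)+k)\binom{u_1}{w_1}=-\binom{t_1u_2}{0},\\
(2D_{\bar z}+k)u_j=-t_ju_{j+1},\qquad (2D_{\bar z}+k)w_j=-t_{j-1}w_{j-1}.
\end{gather*}
The $u_j$ have frequencies in $i+\Lambda^*$, the $w_j$ have frequencies in $\Lambda^*$, and $2D_{\bar z}$ multiplies the mode $e^{i\operatorname{Re}(z\bar{\mathbf p})}$ by $\mathbf p$. If $k\notin\{0,-i\}+\Lambda^*$, then $u_2=\dots=u_n=0$ and $(u_1,w_1)\in\ker(D(\alpha)+k)$ determines the other $w_j$. So the dimension is one.

Let $k=0$. Again $u_2=\dots=u_n=0$, and the equation for $w_2$ shows that $w_1$ has mean zero. The set $\Lambda^*\cup(i+\Lambda^*)$ is a honeycomb with edges of length one. Let $f(\mathbf p)$ be the modulus of the Fourier coefficient of $w_1$ or $u_1$ at the vertex $\mathbf p$. Then
\[
f(0)=0,\qquad |\mathbf p|f(\mathbf p)\le\alpha\sum_{|\mathbf p'-\mathbf p|=1}f(\mathbf p'),\qquad \alpha<0.6 .
\]
Let $f_*$ be the maximum of $f$ over $|\mathbf p|\ge\sqrt3$. If $|\mathbf p|=1$, the neighbors of $\mathbf p$ have moduli $0,\sqrt3,\sqrt3$, so $f(\mathbf p)\le2\alpha f_*$. If $|\mathbf p|\ge2$, all neighbors have modulus at least $\sqrt3$, so $f(\mathbf p)\le3\alpha f_*/|\mathbf p|\le0.9f_*$. If $|\mathbf p|=\sqrt3$, the neighbors have moduli $1,2,\sqrt7$, so
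\[
f(\mathbf p)\le\frac{\alpha^2}{\sqrt3}\Big(2+\frac32+\frac3{\sqrt7}\Big)f_*\le0.97f_* .
\]
Thus $f_*=0$ and $u_1=w_1=0$. Successively, each of $w_2,\dots,w_{n-1}$ is constant and has mean zero. Only the constant $w_n$ remains, so the dimension is one.

Finally, by \eqref{eq:J} the map $u\mapsto e^{i\operatorname{Im}z}J\bar u$ is a bijection from $\ker_{L^2_0}D_n$ to $\ker_{L^2_0}(D_n-i)^*$. Since $D_n-i$ has index zero, this settles $k=-i$.
\end{proof}

\subsection{Gaussian frames}
From now on $\alpha$ is an isolated magic angle. Put
\[
q=gn,\qquad b_\pm=b_\pm(\phi)=\frac{\pi(1/n\pm\phi)}{|\CC/\Lambda|}>0 .
\]
The following is a version of the decomposition in \cite{WKL23,DLK23}.

\begin{prop}
\label{prop:frame}
\begin{enumerate}
\item $\CC^g\otimes\ker D_{n,\phi}$ is the space of holomorphic sections of a bundle on $\TT_L$ of rank $q$ and degree $g(1+n\phi)L^2$. Moreover $\ker D_{n,\phi}^*=J\,\overline{\ker D_{n,-\phi}}$.
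\item For each $\zeta\in\CC$ there is a smooth matrix function $\mathbf G_\zeta(z):\CC^q\oplus\CC^q\to\CC^{4q}$ such that every $u\in\sH$ has the form
\begin{equation}
\label{eq:frame}
u(\zeta+z)=\mathbf G_\zeta(z)\big(f_+(z),f_-(\bar z)\big),\qquad f_\pm:\CC\to\CC^q\text{ entire},
\end{equation}
and, with constants independent of $z,\zeta,L,\phi$,
\begin{equation}
\label{eq:comp}
|\mathbf G_\zeta(z)(x_+,x_-)|^2\asymp e^{-b_+|z|^2}|x_+|^2+e^{-b_-|z|^2}|x_-|^2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Elements of $L^2_0$ are sections of a bundle $\mathcal E$ of rank $2n$ and degree zero on $\CC/\Lambda$, and $D_n$ is a holomorphic structure on $\mathcal E$. Condition \eqref{eq:iso} says that $\dim H^0(\mathcal E\otimes P)=1$ for every line bundle $P$ of degree zero.

We recall three facts about an indecomposable bundle $\mathcal G$ on an elliptic curve \cite{Ati57,Tu93}. If $\deg\mathcal G\ne0$, then $\dim H^0(\mathcal G)=\max(\deg\mathcal G,0)$. If $\deg\mathcal G=0$, then $H^0(\mathcal G\otimes P)\ne0$ for exactly one $P$. If the rank and degree of $\mathcal G$ are coprime, then $\mathcal G$ is stable. It follows that $\mathcal E=\mathcal E_+\oplus\mathcal E_-$ with $\mathcal E_\pm$ stable of degree $\pm1$. By \eqref{eq:J}, $u^TJu'$ is a nondegenerate holomorphic pairing on $\mathcal E$ with values in a line bundle of degree zero. So $\mathcal E^*\simeq\mathcal E\otimes P$ for some $P$. By uniqueness of the decomposition into indecomposables, $\mathcal E_+$ and $\mathcal E_-$ have the same rank $n$.

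By the Narasimhan--Seshadri theorem \cite{Don83}, a stable bundle has a Hermitian metric whose curvature is a constant multiple of the identity. On $\CC$, this metric on $\mathcal E_\pm$ becomes flat after multiplication by $e^{\pm b_0|z|^2}$, $b_0=\pi/(n|\CC/\Lambda|)$, and then has an orthonormal holomorphic frame $G_\pm$. Any two metrics on $\mathcal E$ are comparable. Thus the solutions of $D_nu=0$ on $\CC$ are the functions $u=G_+f+G_-f'$ with $f,f':\CC\to\CC^n$ entire, and
\[
|u|^2\asymp e^{-b_0|z|^2}|f|^2+e^{b_0|z|^2}|f'|^2 .
\]

An element of $\ker D_{n,\phi}$ is bounded and equals $e^{-b|z|^2/2}u$ for such a $u$. Since $|b|<b_0$, Liouville's theorem gives $f'=0$. Hence $\ker D_{n,\phi}$ consists of the holomorphic sections of the pullback of $\mathcal E_+$ to $\TT_L$, twisted by the line bundle of degree $\phi L^2$ defined by the boundary condition. Together with \eqref{eq:J} for $\vartheta=-ibz$, this gives (1). It also gives (2) for $\zeta=0$, with $\mathbf G_0$ made of $g$ copies of the blocks $e^{-b|z|^2/2}G_+$ and $e^{b|z|^2/2}J\overline{G_+}$. For general $\zeta$, multiply the two kinds of blocks of $\mathbf G_0(\zeta+z)$ by $e^{b_+(\bar\zeta z+|\zeta|^2/2)}$ and $e^{b_-(\zeta\bar z+|\zeta|^2/2)}$ respectively.
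\end{proof}

\begin{rem}
\label{rem:LLL}
The rest of the paper uses only Proposition \ref{prop:frame}. Omitting $f_-$, we therefore obtain Theorem \ref{thm:main} for the lowest Landau level with $q$ components, where $gn$ is replaced by $q$ in $\gamma$ and $M$ is the number of states per cell. For $q=1$ this covers all Laughlin fractions $1/3,1/5,\dots$.
\end{rem}

\subsection{Consequences of the Pauli principle}
Let $\Pi$ be the orthogonal projection onto $\sH$ in $L^2(\TT_L;\CC^{4q})$. For $\Omega\subset\TT_L$, let $\Omega^+$ be the set of points within distance one of $\Omega$.

\begin{lemm}
\label{lem:trace}
We have $|u(\zeta)|\le C\|u\|$ for $u\in\sH$, and the trace norm bound $\|1_\Omega\Pi\|_1\le C|\Omega^+|$. In particular $\dim\sH\le CL^2$.
\end{lemm}

\begin{proof}
In \eqref{eq:frame} we have $\|f_\pm\|_{L^2(\DD_3)}\le C\|u\|$. So the Taylor coefficients of $f_\pm$ of order $m$ are bounded by $C2^{-m}\|u\|$. The case $m=0$ is the first claim. It also follows that $1_{\DD(\zeta,1)}\Pi$ is a sum over $m$ of operators of rank at most $2q$ and norm at most $C2^{-m}$. Finally, $\Omega$ splits into at most $C|\Omega^+|$ pieces, each contained in a unit disk.
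\end{proof}

For $x=(z,s)\in\CC\times\{1,\dots,4q\}$, let $a(x)$ be the annihilation operator on $\sF$, given by $a(x)\Psi=\sqrt N\,\Psi(x,\cdot)$ on $\bigwedge^N\sH$. For fermions its norm equals that of the functional $u\mapsto u_s(z)$, so
\begin{equation}
\label{eq:a}
\|a(x)\|\le C .
\end{equation}
By a \emph{state} we mean a density matrix $\Gamma$ on $\sF$ which commutes with $\cN$. Its pair density and its energy are
\begin{gather}
\rho_2(z,w)=\sum_{s,s'}\|a(w,s')a(z,s)\Gamma^{1/2}\|_{\rm HS}^2\le C,\notag\\
\label{eq:energy}
\tr\Gamma\cV=\frac12\int_{\TT_L}\int_\CC v_d(z-w)\rho_2(z,w)\,dz\,dw .
\end{gather}
Here and below $dz$ denotes Lebesgue measure.

\section{Existence of states of small energy}
\label{sec:trial}
In this section, we obtain the lower bounds needed for Theorem \ref{thm:main}. The states are of the usual Laughlin--Halperin type. Put $m_L=g(1+n|\phi|)L^2-1$.

\begin{prop}
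\label{prop:trial}
For $0\le N\le m_L/\gamma$ there is a subspace of $\bigwedge^N\sH$ of dimension at least $\binom{m_L-(\gamma-1)N}{N}$ on which $\langle\Psi,\cV\Psi\rangle\le Cd^{2r}L^2\|\Psi\|^2$.
\end{prop}

\begin{proof}
Let $N\ge1$. We assume $\phi\ge0$; otherwise we construct the states for $-\phi$ and apply $u\mapsto J\bar u$ in each variable. Let $\mathcal G$ be the bundle in Proposition \ref{prop:frame}(1). Let $\mathcal L$ be a line bundle of degree $N$ on $\TT_L$, and let $\theta_1,\dots,\theta_N$ be a basis of $H^0(\mathcal L)$. By the Riemann--Roch theorem, $\mathcal K=H^0(\mathcal G\otimes\mathcal L^{-r})$ has dimension at least $m_L+1-qrN$. Multiplication by $\det(\theta_i(z_j))^r$ embeds $\bigwedge^N\mathcal K$ (for even $r$) or $\operatorname{Sym}^N\mathcal K$ (for odd $r$) in $\bigwedge^N\sH$. The image has at least the stated dimension.

Let $\Psi$ be a unit vector in the image. In the frame $\mathbf G_w$, the $\sF$-valued function $z\mapsto a(w,s')a(w+z,\cdot)\Psi$ is holomorphic and vanishes to order $r$ at $z=0$. By \eqref{eq:a} and \eqref{eq:comp} it is bounded by $C$ on $\DD$. The Schwarz lemma gives $\rho_2(w+z,w)\le C|z|^{2r}$ for $|z|\le1$, and the same bound holds for $|z|\ge1$ since $\rho_2\le C$. Now use \eqref{eq:energy}.
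\end{proof}

\begin{lemm}
\label{lem:rods}
Let $Y_m=\sum_{0\le N\le m/\gamma}\binom{m-(\gamma-1)N}{N}e^{\xi N}$ for integers $m\ge0$. With $y$ as in \eqref{eq:y}, we have $y^{m-\gamma+1}\le Y_m\le y^m$.
\end{lemm}

\begin{proof}
We have $Y_m=1$ for $m<\gamma$, and Pascal's rule gives $Y_m=Y_{m-1}+e^\xi Y_{m-\gamma}$ for $m\ge\gamma$. The sequence $y^m$ satisfies the same recursion.
\end{proof}

\section{Polynomial approximation of Laughlin-type functions}
\label{sec:approx}
In this section, we show that a function which vanishes to order $r$ on the diagonals has, inside a disk, no more degrees of freedom than the flux through that disk allows. For $Z\in\CC^N$ put
\[
\Xi(Z)=\prod_{i<j}(z_i-z_j)^r .
\]
Fix $0<\epsilon\le1/20$ and $C_0\ge1$. For $\kappa>0$, which plays the role of the flux, let
\[
\kappa_N=(1+9\epsilon)\kappa-rN,\qquad
\mathcal P_{N,\kappa}=\operatorname{span}\Big\{z_1^{\ell_1}\cdots z_N^{\ell_N}:\ \sum_j(\ell_j-\kappa_N)_+\le\epsilon\kappa^2\Big\},
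\]
with the convention that $\mathcal P_{N,\kappa}=\{0\}$ if $\kappa_N\le0$.

\begin{theo}
\label{thm:approx}
There are $\tau,\kappa_*>0$, depending only on $r,\epsilon,C_0$, with the following property. Let $\kappa\ge\kappa_*$ and $1\le N\le C_0\kappa$, and let $\Phi$ be an entire function on $\CC^N$ such that
\begin{equation}
\label{eq:hyp}
|\Xi(Z)\Phi(Z)|^2\le e^{\kappa|Z|^2},\qquad Z\in\CC^N .
\end{equation}
Then there is $P\in\mathcal P_{N,\kappa}$ such that
\[
\int_{\DD^N}|\Xi\,(\Phi-P)|^2e^{-\kappa|Z|^2}\,dZ\le e^{-\tau\kappa^2}.
\]
\end{theo}

Truncating the Taylor series of $\Xi\Phi$ would destroy divisibility by $\Xi$, and dividing by $\Xi$ first costs a factor $e^{C\kappa^2}$. We instead correct $\Phi$ by solving a $\bar\partial$-equation, as in standard proofs of the Bernstein--Walsh theorem. The natural weight $\kappa|Z|^2-\log|\Xi|^2$ is not plurisubharmonic, and we replace it by an envelope of its mean field approximations.

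Throughout this section constants depend only on $r,\epsilon,C_0$, and $\kappa$ is large. Put
\[
A=\exp(8rC_0^2/\epsilon),\qquad B=A+\sqrt{rC_0},\qquad \lambda=\frac{\kappa}{\pi r}.
\]
For a bounded, compactly supported real function $\rho$, let
\[
\cU_\rho(z)=\int\log|z-w|\,\rho(w)\,dw,\qquad I(\rho)=\int\cU_\rho\,\rho .
\]
Let $\cR$ be the convex set of $\rho$ vanishing outside $\DD_B$ with $0\le\rho\le\lambda$ and $\int\rho=N$. For $\rho\in\cR$ define
\[
h_\rho=\kappa|z|^2-2r\,\cU_\rho,\qquad
F_\rho(Z)=\sum_jh_\rho(z_j)+rI(\rho),\qquad
\fm(\rho)=\frac1\kappa\int\chi_0\,\rho ,
\]
where $\chi_0(w)=\min(\log_+|w|,1)$. We have $\Delta h_\rho=4\pi r(\lambda-\rho)\ge0$ and $|\nabla\cU_\rho|\le C\kappa$. The number $\fm(\rho)$ measures the mass of $\rho$ outside $\DD$.

If $\int\sigma=0$, then $\int\chi_0\sigma=-\frac1{2\pi}\int\nabla\chi_0\cdot\nabla\cU_\sigma$. Since $\int|\nabla\chi_0|^2=2\pi$, we get
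\begin{equation}
\label{eq:neg}
I(\sigma)=-\frac1{2\pi}\int|\nabla\cU_\sigma|^2\le-\Big(\int\chi_0\,\sigma\Big)^2 .
\end{equation}
In particular $\rho\mapsto F_\rho(Z)$ is concave on $\cR$.

\begin{lemm}
\label{lem:two}
\begin{enumerate}
\item For $\rho\in\cR$ and $Z\in\DD^N$,
\[
F_\rho(Z)+\kappa^2\fm(\rho)^2+\log|\Xi(Z)|^2\le\kappa|Z|^2+C\kappa\log\kappa .
\]
\item If $\Phi$ satisfies \eqref{eq:hyp}, then $\log|\Phi|^2\le\sup_{\rho\in\cR}F_\rho+C\kappa$ on $\DD_A^N$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) This is Onsager's smearing argument. Let $\sigma_j$ be the uniform probability density on $\DD(z_j,1/\kappa)$, and let $\sigma=\sum\sigma_j$. The logarithm is subharmonic and $I(\sigma_j)\ge-\log\kappa-1$, so $\log|\Xi|^2\le rI(\sigma)+C\kappa\log\kappa$. The gradient bound gives $\sum_j\cU_\rho(z_j)=\int\cU_\rho\sigma+O(\kappa)$. Therefore
\[
F_\rho(Z)+\log|\Xi(Z)|^2\le\kappa|Z|^2+rI(\rho-\sigma)+C\kappa\log\kappa .
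\]
Since $\int\chi_0(\rho-\sigma)=\kappa\fm(\rho)+O(1)$ and $\fm(\rho)\le C_0$, the claim follows from \eqref{eq:neg}.

(2) By continuity we may assume that the $z_j$ are distinct. We use the existence of quadrature domains, or screening regions \cite{Sak82}, \cite[\S3]{LRY19}: for each $j$ there is a bounded open set $\Omega_j\ni z_1,\dots,z_j$ of area $j/\lambda$ such that
\[
u_j=\cU_{\lambda1_{\Omega_j}}-\sum_{i\le j}\log|\cdot-z_i|
\]
is positive on $\Omega_j$ and zero elsewhere. Put $\Omega_0=\emptyset$ and $u_0=0$.

The function $u_j-u_{j-1}$ is superharmonic in $\Omega_{j-1}$ and nonnegative outside it. So it is nonnegative everywhere, and $\Omega_{j-1}\subset\Omega_j$. Thus $\sigma_j=\lambda1_{\Omega_j\setminus\Omega_{j-1}}$ is a probability density, and for smooth $f$
\begin{equation}
\label{eq:green}
\int f\sigma_j-f(z_j)=\frac1{2\pi}\int(u_j-u_{j-1})\,\Delta f .
\end{equation}
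By mollification, \eqref{eq:green} holds for continuous $f$ with bounded Laplacian, and $f(z_j)\le\int f\sigma_j$ holds for every subharmonic $f$ on $\CC$.

Let $\rho=\sum\sigma_j=\lambda1_{\Omega_N}$. To locate its support, let $\rho'$ be the sum of the uniform probability densities on the disks $\DD(z_j,\sqrt{rC_0})$, so that $\rho'\le\lambda$. The function $u'=\cU_{\rho'}-\sum_j\log|\cdot-z_j|$ is nonnegative and vanishes outside $\DD_B$. Also $u'-u_N$ is superharmonic in $\Omega_N$ and nonnegative outside it. Hence $u_N\le u'$, $\Omega_N\subset\DD_B$ and $\rho\in\cR$.

We apply the sub-mean inequality in each variable and then \eqref{eq:hyp}:
\begin{align*}
\log|\Phi(Z)|^2&\le\int\log|\Phi(W)|^2\prod_j\sigma_j(w_j)\,dW\\
&\le\kappa\int|w|^2\rho-rI(\rho)+r\sum_jI(\sigma_j)
\le\int h_\rho\,\rho+rI(\rho)+rN\log(2B).
\end{align*}
Finally, $\Delta h_\rho=0$ on $\Omega_N$ and $u_N=0$ elsewhere. Summing \eqref{eq:green} over $j$ gives $\int h_\rho\rho=\sum_jh_\rho(z_j)$, so the right-hand side is at most $F_\rho(Z)+C\kappa$.
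\end{proof}

When $\rho$ is almost supported in $\DD$, the function $h_\rho$ can be continued from a neighborhood of $\DD$ with the growth of a polynomial of degree $\kappa_N$.

\begin{lemm}
\label{lem:ext}
There is $\eta\in(0,1)$ such that the following holds if $\rho\in\cR$ and $\fm(\rho)\le\eta$. We have $\kappa_N>0$ and $I(\rho)\le4C_0^2\kappa^2$. There is a subharmonic function $\tilde h_\rho$ on $\CC$, with Lipschitz constant $C\kappa$, which equals $h_\rho$ for $|z|\le e^\epsilon$ and satisfies
\[
-2\kappa\le\tilde h_\rho(z)\le\kappa_N\log_+|z|^2+6\kappa .
\]
\end{lemm}

\begin{proof}
Let $D'$ be the disk $|z|<e^{3\epsilon}$, and write $\rho=\rho_0+\rho_1$ with $\rho_0=\rho1_{D'}$. Then $\int\rho_1\le\eta\kappa/(3\epsilon)$. Since $\rho_1\le\lambda$, the Cauchy--Schwarz inequality gives $|\cU_{\rho_1}|\le C\sqrt\eta\,\kappa$ on $D'$. We choose $\eta$ so small that
\[
r\log(1+B)\int\rho_1\le\epsilon\kappa,\qquad |2r\,\cU_{\rho_1}|\le\epsilon^2\kappa\ \text{ on }D' .
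\]
Then $I(\rho)\le2N\int\log(1+|w|)\rho\le2N(N+\kappa)\le4C_0^2\kappa^2$.

The function $\sigma=(\kappa/\pi)1_{D'}-r\rho_0$ satisfies $0\le\sigma\le\kappa/\pi$. As $e^{6\epsilon}\le1+7\epsilon$,
\[
0\le\int\sigma=e^{6\epsilon}\kappa-rN+r\int\rho_1\le\kappa_N-\epsilon\kappa .
\]
In particular $\kappa_N>0$. Computing the potential of a uniform disk, we find that on $D'$
\[
h_\rho=2\,\cU_\sigma+e^{6\epsilon}(1-6\epsilon)\kappa-2r\,\cU_{\rho_1},
\]
and the last term is harmonic there. The function $f_0=\epsilon\kappa(\log|z|^2-4\epsilon)$ is at most $-2\epsilon^2\kappa$ for $|z|\le e^\epsilon$ and equals $2\epsilon^2\kappa$ on $\partial D'$. Let $f=\max(-2r\,\cU_{\rho_1},f_0)$ in $D'$ and $f=f_0$ outside. Then $f$ is subharmonic, and it equals $-2r\,\cU_{\rho_1}$ for $|z|\le e^\epsilon$. We set
\[
\tilde h_\rho=2\,\cU_\sigma+e^{6\epsilon}(1-6\epsilon)\kappa+f .
\]
The stated bounds follow from $\int\sigma\le2\kappa$ and
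\[
-\kappa\le2\,\cU_\sigma\le(\log_+|z|^2+2\log3)\int\sigma,\qquad
-\epsilon^2\kappa\le f\le\epsilon\kappa\log_+|z|^2+\epsilon^2\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\cR_-=\{\fm\le\eta\}$ and $\cR_+=\{\fm\ge\eta\}$, and put $F_\pm=\sup_{\rho\in\cR_\pm}F_\rho$. If $\cR_-$ is empty, Lemma \ref{lem:two} shows that $P=0$ works. So we assume that it is not, and then $\kappa_N>0$.

\emph{Step 1: the weight.} Put $K=2(A^2+3)/\epsilon$, $\beta=\epsilon/(K\log A)$ and
\begin{gather*}
G(Z)=K\kappa\max_{|S|\le\beta\kappa/\epsilon}\ \sum_{j\in S}\log_+|z_j|,\\
\psi(Z)=G(Z)+\sup_{\rho\in\cR_-}\Big(\sum_j\tilde h_\rho(z_j)+rI(\rho)+\kappa^2\fm(\rho)^2\Big),
\end{gather*}
where $S\subset\{1,\dots,N\}$. The function $\psi$ is continuous and plurisubharmonic. We have $G=0$ on $\DD^N$ and $0\le G\le\kappa^2$ on $\DD_A^N$. Lemmas \ref{lem:two}(1) and \ref{lem:ext} therefore give
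\begin{align}
\label{eq:psi1}
\psi+\log|\Xi|^2&\le\kappa|Z|^2+C\kappa\log\kappa&&\text{on }\DD^N,\\
\label{eq:psi2}
\psi&\le\kappa_N\sum_j\log_+|z_j|^2+12rC_0^2\kappa^2&&\text{on }\DD_A^N .
\end{align}

Suppose that $Z\in\DD_A^N$ and $\sum_j\log_+|z_j|\le\beta\kappa$. Then $S=\{j:|z_j|>e^\epsilon\}$ is admissible in the definition of $G$, so $G/2\ge(A^2+3)\kappa|S|$. On $\DD_A$ we have $h_\rho\le(A^2+1)\kappa$, and hence $h_\rho-\tilde h_\rho\le(A^2+3)\kappa$. For such $Z$ it follows that
\begin{equation}
\label{eq:psi3}
\psi(Z)\ge F_\rho(Z)+\kappa^2\fm(\rho)^2+\tfrac12G(Z),\qquad\rho\in\cR_- .
\end{equation}

\emph{Step 2: the cutoff.} With $\theta(t)=\min(t_+,1)$, let
\[
\chi=\chi_1\chi_2,\qquad \chi_1=\theta(F_--F_+),\qquad \chi_2=\theta\Big(\beta\kappa-\sum_j\log_+|z_j|\Big),
\]
where $\chi_1=1$ if $\cR_+$ is empty. On $\DD_A^N$ the function $\chi$ has Lipschitz constant at most $C\kappa^2$. Where $\chi>0$ we have $F_+<F_-$, so Lemma \ref{lem:two}(2) and \eqref{eq:psi3} give
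\begin{equation}
\label{eq:Phi1}
\log|\Phi|^2\le F_-+C\kappa\le\psi-\tfrac12G+C\kappa .
\end{equation}
We claim that
\begin{equation}
\label{eq:Phi2}
\log|\Phi|^2\le\psi-c\kappa^2\quad\text{where }0<\chi<1 .
\end{equation}
If $\chi_2(Z)<1$, then $\sum_j\log_+|z_j|>\beta\kappa-1$. The largest $\lfloor\beta\kappa/\epsilon\rfloor$ terms (or all of them, if there are fewer) carry a fixed fraction of this sum, since $N\le C_0\kappa$. So $G\ge c\kappa^2$ and \eqref{eq:Phi1} suffices. If $\chi_1(Z)<1$, there are $\rho_\pm\in\cR_\pm$ with $F_{\rho_\pm}(Z)>F_-(Z)-1$. Some convex combination $\rho$ of $\rho_+$ and $\rho_-$ has $\fm(\rho)=\eta$, and $F_\rho(Z)>F_-(Z)-1$ by concavity. Then \eqref{eq:psi3} gives $\psi\ge F_--1+\eta^2\kappa^2$. This proves \eqref{eq:Phi2}.

On $\DD^N$ we have $\chi_2=1$, and $\sup_{\cR}F_\rho\le F_++1$ wherever $\chi_1<1$. The two parts of Lemma \ref{lem:two} thus give
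\begin{equation}
\label{eq:err1}
|\Xi\,(1-\chi)\Phi|^2e^{-\kappa|Z|^2}\le e^{-\eta^2\kappa^2+C\kappa\log\kappa}\quad\text{on }\DD^N .
\end{equation}

\emph{Step 3: the $\bar\partial$-equation.} We apply H\"ormander's theorem \cite[Theorem 4.4.2]{Hor90} on the pseudoconvex domain $\DD_A^N$, with the plurisubharmonic weight $\psi$, to the closed form $\bar\partial(\chi\Phi)=\Phi\,\bar\partial\chi$. It gives $u$ with $\bar\partial u=\Phi\,\bar\partial\chi$ and
\[
\int_{\DD_A^N}|u|^2e^{-\psi}(1+|Z|^2)^{-2}\le\int_{\DD_A^N}|\Phi\,\bar\partial\chi|^2e^{-\psi}.
\]
The form $\bar\partial\chi$ vanishes almost everywhere outside $\{0<\chi<1\}$, and the volume of $\DD_A^N$ is at most $e^{C\kappa}$. So \eqref{eq:Phi2} gives $\int|u|^2e^{-\psi}\le e^{-c\kappa^2}$, with a smaller $c$. The function $\tilde\Phi=\chi\Phi-u$ is holomorphic on $\DD_A^N$. By \eqref{eq:psi1} and \eqref{eq:err1},
\begin{equation}
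\label{eq:err2}
\int_{\DD^N}|\Xi\,(\Phi-\tilde\Phi)|^2e^{-\kappa|Z|^2}\le e^{-c\kappa^2}.
\end{equation}
By \eqref{eq:Phi1} we have $\int|\tilde\Phi|^2e^{-\psi}\le e^{C\kappa}$, and then \eqref{eq:psi2} gives
\begin{equation}
\label{eq:growth}
\int_{\DD_A^N}|\tilde\Phi|^2\prod_j\max(1,|z_j|)^{-2\kappa_N}\le e^{13rC_0^2\kappa^2}.
\end{equation}

\emph{Step 4: truncation.} Let $P$ be the sum of those terms of the Taylor series of $\tilde\Phi$ which lie in $\mathcal P_{N,\kappa}$. Monomials are orthogonal both in $L^2(\DD^N)$ and for the norm in \eqref{eq:growth}. In one variable,
\[
\int_{\DD_A}|z|^{2\ell}\max(1,|z|)^{-2\kappa_N}\ge A^{2(\ell-\kappa_N)_+}\int_\DD|z|^{2\ell}.
\]
Indeed, for $\ell\le\kappa_N$ we restrict the integral to $\DD$, and for $\ell>\kappa_N$ we bound the weight below by $A^{-2\kappa_N}$. Since $|\Xi|^2\le e^{rC_0^2\kappa^2}$ on $\DD^N$, the choice of $A$ yields
\[
\int_{\DD^N}|\Xi\,(\tilde\Phi-P)|^2\le A^{-2\epsilon\kappa^2}e^{14rC_0^2\kappa^2}\le e^{-2\kappa^2}.
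\]
Together with \eqref{eq:err2} this proves the theorem.
\end{proof}

We also need the number of these polynomials. Let $\mathcal Q_{N,\kappa}$ be the subspace of $\mathcal P_{N,\kappa}\otimes(\CC^q)^{\otimes N}$ which is antisymmetric (for even $r$) or symmetric (for odd $r$) under simultaneous permutations of the variables and the tensor factors.

\begin{lemm}
\label{lem:count}
For $\xi\in\RR$ there is $C_\xi$, independent of $\epsilon$, such that for large $\kappa$
\[
\log\sum_{N\ge1}e^{\xi N}\dim\mathcal Q_{N,\kappa}\le q\kappa\log y+C_\xi\sqrt\epsilon\,\kappa .
\]
\end{lemm}

\begin{proof}
Let $\kappa_N>0$. A basis of $\mathcal Q_{N,\kappa}$ is indexed by the sets (for even $r$) or multisets (for odd $r$) of $N$ pairs $(\ell,s)$, $\ell\ge0$, $1\le s\le q$, with $\sum(\ell-\kappa_N)_+\le\epsilon\kappa^2$. Call a pair high if $\ell>\lceil\kappa_N\rceil$. For each $s$, the numbers $\ell-\lceil\kappa_N\rceil$ of the high pairs form a partition of an integer not exceeding $\epsilon\kappa^2$. By the Hardy--Ramanujan bound there are at most $e^{C\sqrt\epsilon\kappa}$ choices of high pairs, with $C$ depending only on $q$.

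Suppose that there are $j$ high pairs. The other $N-j$ are chosen from $m'=q(\lceil\kappa_N\rceil+1)$ possibilities. Put $m=\lceil q(1+9\epsilon+\sqrt{2\epsilon})\kappa+2q\rceil$. For even $r$ each partition has distinct parts, so $j\le q\sqrt{2\epsilon}\,\kappa$, and the number of choices is
\[
\binom{m'}{N-j}\le\binom{m'+j}{N}\le\binom{m-qrN}{N}.
\]
For odd $r$ it is at most $\binom{m'+N}{N}\le\binom{m-(qr-1)N}{N}$. In both cases the bound is $\binom{m-(\gamma-1)N}{N}$, and Lemma \ref{lem:rods} finishes the proof.
\end{proof}

\section{Entropy of states of small energy}
\label{sec:entropy}
In this section, we show that the states of Section \ref{sec:trial} account for all of the entropy available at small energy. Fix $\xi\in\RR$. If a density matrix $\Gamma$ has eigenvalues $\lambda_i>0$, with eigenvectors of particle number $N_i$, we put
\[
\sP(\Gamma)=-\tr\Gamma\log\Gamma+\xi\tr\Gamma\cN=\sum_i\lambda_i\log\frac{e^{\xi N_i}}{\lambda_i}.
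\]

\begin{theo}
\label{thm:entropy}
In the limit \eqref{eq:lim}, every sequence of states with $\tr\Gamma\cV\ll d^{2r-2}L^2$ satisfies
\[
\limsup L^{-2}\sP(\Gamma)\le p(\xi).
\]
\end{theo}

For $\Omega\subset\TT_L$, let $\sF(\Omega)$ be the fermionic Fock space over $L^2(\Omega;\CC^{4q})$. We have $\sF\subset\sF(\TT_L)\simeq\sF(\Omega)\otimes\sF(\TT_L\setminus\Omega)$, and we write $\Gamma_\Omega$ for the partial trace of a state $\Gamma$ over the second factor. It commutes with the particle number. Entropy is subadditive and the particle number is additive, so for every finite partition $\TT_L=\bigcup\Omega_j$
\begin{equation}
\label{eq:sub}
\sP(\Gamma)\le\sum_j\sP(\Gamma_{\Omega_j}).
\end{equation}
We begin with a rough bound which holds for all states.

\begin{lemm}
\label{lem:rough}
For $x>0$ we have $\tr(x^{\cN}\Gamma_\Omega^{1/2})\le e^{Cx|\Omega^+|}$. In particular $\sP(\Gamma_\Omega)\le C_\xi|\Omega^+|$.
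\end{lemm}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $L^2(\Omega;\CC^{4q})$ made of eigenvectors of $1_\Omega\Pi1_\Omega$. Then $\sum\|\Pi e_i\|\le C|\Omega^+|$ by Lemma \ref{lem:trace}. The annihilation operator $a(e_i)$ preserves $\sF$ and has norm $\|\Pi e_i\|$ there. For the Slater determinant $e_S$ with a finite index set $S$, it follows that
\[
\langle e_S,\Gamma_\Omega^{1/2}e_S\rangle\le\langle e_S,\Gamma_\Omega e_S\rangle^{1/2}
\le\Big\|\prod_{i\in S}a(e_i)\,\Gamma^{1/2}\Big\|_{\rm HS}\le\prod_{i\in S}\|\Pi e_i\| .
\]
Summing over $S$ gives $\tr(x^\cN\Gamma_\Omega^{1/2})\le\prod_i(1+x\|\Pi e_i\|)\le e^{Cx|\Omega^+|}$. Jensen's inequality gives $\sP(\Gamma_\Omega)\le2\log\tr(e^{\xi\cN/2}\Gamma_\Omega^{1/2})$, which proves the second claim.
\end{proof}

The sharp bound holds on large disks for which the local energy
\[
e(\zeta)=\int_{\DD(\zeta,1)}\int_\CC v_d(z-w)\rho_2(z,w)\,dz\,dw
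\]
at the center is small.

\begin{lemm}
\label{lem:disk}
For $0<\epsilon\le1/20$ there is $R_0$ such that the following holds for each fixed $R\ge R_0$. In the limit \eqref{eq:lim}, any sequence of states $\Gamma$ and points $\zeta$ with $e(\zeta)\ll d^{2r-2}$ satisfies
\[
\limsup\sP(\Gamma_{\DD(\zeta,R)})\le\big(p(\xi)+C_\xi\sqrt\epsilon\big)\frac{\pi R^2}{|\CC/\Lambda|}.
\]
\end{lemm}

\begin{proof}
Write $\Omega=\DD(\zeta,R)$, and let $\lambda_i,N_i$ refer to $\Gamma_\Omega$. By Lemma \ref{lem:rough} with $x=e^{1+|\xi|}$, there is $C_1$ such that for $R\ge1$
\begin{equation}
\label{eq:tails}
\sum_ie^{|\xi|N_i}\lambda_i^{1/2}\le e^{C_1R^2},\qquad
\sum_{N_i>C_1R^2}e^{|\xi|N_i}\lambda_i^{1/2}\le1 .
\end{equation}
Put $\kappa_\pm=b_\pm(\phi_0)R^2$ and $b_*=\min b_\pm(\phi_0)$. Let $\tau$ be given by Theorem \ref{thm:approx} with $C_0=\max(1,C_1/b_*)$, and let $\tau'=\tau b_*^2/2$. We claim that if $R$ is large and $1\le N\le C_1R^2$, then eventually
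\begin{equation}
\label{eq:claim}
\#\{i:N_i=N,\ \lambda_i>e^{-\tau'R^4}\}\le\dim\mathcal Q_{N,\kappa_+}+\dim\mathcal Q_{N,\kappa_-}.
\end{equation}

\emph{Step 1: reduction to single functions.} Let $Q$ be the projection in $\sF(\TT_L)$ onto the vectors with no particle in $\Omega$. For $X=(x_1,\dots,x_N)$ put
\[
\mathcal B(X)=(N!)^{-1/2}\,Q\,a(x_N)\cdots a(x_1)\,\Gamma^{1/2}.
\]
The $N$-particle block of $\Gamma_\Omega$ has integral kernel $\tr\mathcal B(X)\mathcal B(X')^*$. So it equals $\mathcal A\mathcal A^*$, where $\mathcal A$ sends a Hilbert--Schmidt operator $O$ to the restriction to $\Omega^N$ of $\Theta(X)=\tr(O\,\mathcal B(X))$. The function $\Theta$ belongs to $\bigwedge^N\sH$. We regard it as a function of $Z\in\CC^N$ with values in $(\CC^{4q})^{\otimes N}$. If $\|O\|_{\rm HS}\le1$, then \eqref{eq:a} gives, on all of $\CC^N$,
\begin{equation}
\label{eq:Theta}
|\Theta(Z)|^2\le C^N,\qquad |\Theta(Z)|^2\le C^N\rho_2(z_1,z_2)\quad(N\ge2).
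\end{equation}

By Proposition \ref{prop:frame} we can write
\[
\Theta(\zeta+z_1,\dots,\zeta+z_N)=\mathbf G_\zeta(z_1)\otimes\dots\otimes\mathbf G_\zeta(z_N)\,f(Z),\qquad f=(f_\sigma)_{\sigma\in\{\pm\}^N}.
\]
Here $f$ is antisymmetric. The component $f_\sigma$ has values in $(\CC^q)^{\otimes N}$, and is holomorphic in $z_j$ if $\sigma_j=+$ and antiholomorphic if $\sigma_j=-$. We write $f_\pm$ for the two components with constant $\sigma$.

Let $\mathcal S$ be the space of functions on $\Omega^N$ which, in the same frame, have components
\[
f_+=(\Xi P_+)(Z/R),\qquad f_-=(\Xi P_-)(\bar Z/R),\qquad P_\pm\in\mathcal Q_{N,\kappa_\pm},
\]
and no others. By the min--max principle, \eqref{eq:claim} follows if eventually every $\Theta$ with $\|O\|_{\rm HS}\le1$ satisfies
\begin{equation}
\label{eq:dist}
\operatorname{dist}_{L^2(\Omega^N)}(\Theta,\mathcal S)^2\le e^{-\tau'R^4}.
\end{equation}

\emph{Step 2: compactness.} Suppose that \eqref{eq:dist} fails along a subsequence, with $R$ and $N$ fixed. By \eqref{eq:Theta} and \eqref{eq:comp},
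\[
|f_\sigma(Z)|^2\le C^N\exp\Big(\sum_jb_{\sigma_j}(\phi)|z_j|^2\Big).
\]
By Montel's theorem we may assume that $f\to f^\infty$ locally uniformly with all derivatives. The limit obeys the same bound with $\phi_0$ in place of $\phi$.

Let $N\ge2$ and fix $Z'=(z_3,\dots,z_N)$. As $v\ge c$ on a disk $\DD_c$, the second bound in \eqref{eq:Theta} gives
\[
\int_\DD\int_{\DD_c}|f_\sigma(w+d\cdot t,w,Z')|^2\,dt\,dw\le C_{N,Z'}\,e(\zeta)\ll d^{2r-2}.
\]
The powers of $t$ are orthogonal on $\DD_c$, as are those of $\bar t$. So the derivatives of $f_\sigma$ in the first variable, of order less than $r$ and evaluated at $(w,w,Z')$, tend to zero in $L^2(\DD)$. For $f^\infty_\sigma$ they therefore vanish for $w\in\DD$, and for all $w$ by real analyticity.

A function which is holomorphic in one variable, antiholomorphic in another, and zero when the two are equal vanishes identically. Hence $f^\infty_\sigma=0$ if $\sigma_1\ne\sigma_2$, and by antisymmetry only $f^\infty_\pm$ can be nonzero. These two components vanish to order $r$ on every diagonal $z_i=z_j$. Thus, for all $N\ge1$,
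\[
f_+^\infty(RZ)=C^N\,\Xi(Z)\Phi_+(Z),\qquad f_-^\infty(R\bar Z)=C^N\,\Xi(Z)\Phi_-(Z),
\]
where each of the $q^N$ components of $\Phi_\pm$ is entire and satisfies \eqref{eq:hyp} with $\kappa=\kappa_\pm$.

We apply Theorem \ref{thm:approx} to each component. The functions $\Phi_\pm$ are antisymmetric for even $r$ and symmetric for odd $r$. Projecting the approximating polynomials onto this symmetry type puts them in $\mathcal Q_{N,\kappa_\pm}$ and does not increase the error. Using \eqref{eq:comp} once more, we get
\[
\limsup\operatorname{dist}_{L^2(\Omega^N)}(\Theta,\mathcal S)^2\le(CR^2)^N\big(e^{-\tau\kappa_+^2}+e^{-\tau\kappa_-^2}\big).
\]
Since $N\le C_1R^2$, the right-hand side is less than $e^{-\tau'R^4}$ for large $R$. This contradiction proves \eqref{eq:claim}.

\emph{Step 3: summation.} Let $I_0$ be the set of $i$ with $N_i\le C_1R^2$ and $\lambda_i>e^{-\tau'R^4}$. From $\log t\le4t^{1/4}$ and \eqref{eq:tails},
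\[
\sum_{i\notin I_0}\lambda_i\log\frac{e^{\xi N_i}}{\lambda_i}\le4\sum_{i\notin I_0}e^{|\xi|N_i}\lambda_i^{3/4}\le4+4e^{C_1R^2-\tau'R^4/4}\le5
\]
for large $R$. By \eqref{eq:claim}, eventually
\[
\sum_{i\in I_0}e^{\xi N_i}\le W:=1+\sum_\pm\sum_{N\ge1}e^{\xi N}\dim\mathcal Q_{N,\kappa_\pm}.
\]
Since $\log t\le\log W+t/W$, the indices in $I_0$ contribute at most $\log W+1$ to $\sP(\Gamma_\Omega)$. The lemma now follows from Lemma \ref{lem:count} and the identity $q\max\kappa_\pm=M\pi R^2/|\CC/\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Fix $\epsilon$. Choose finitely many disjoint disks in the unit square which cover all but area $\epsilon$ of it. Dilate this picture by a large fixed factor, and tile a fundamental domain of $\TT_L$ by its translates, up to a boundary strip. For large $L$ this partitions $\TT_L$ into disks and a remainder $\Omega_0$ with $|\Omega_0^+|\le2\epsilon|\TT_L|$. The radii belong to a fixed finite set and are at least $\max(R_0,1)$.

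Choose $\delta\to0$, $\delta>0$, such that $\tr\Gamma\cV\le\delta^2d^{2r-2}L^2$. By \eqref{eq:energy}, at most $2\delta L^2$ of the centers have $e(\zeta)>\delta d^{2r-2}$. By Lemma \ref{lem:rough} these disks contribute $o(L^2)$ to \eqref{eq:sub}, and $\Omega_0$ contributes at most $C_\xi\epsilon L^2$. Among the remaining disks of each radius, we apply Lemma \ref{lem:disk} to one with the largest value of $\sP$. The total area of the disks is at most $L^2|\CC/\Lambda|$, so
\[
\limsup L^{-2}\sP(\Gamma)\le p(\xi)+C_\xi\sqrt\epsilon .
\]
It remains to let $\epsilon\to0$.
\end{proof}

\section{Equation of state and fractional plateaus}
\label{sec:end}
In this section, we combine Proposition \ref{prop:trial} and Theorem \ref{thm:entropy}. For $0\le\nu\le\nu_r$ put $\nu'=M-\gamma\nu$ and
\[
s(\nu)=(\nu+\nu')\log(\nu+\nu')-\nu\log\nu-\nu'\log\nu' .
\]
This function is continuous and concave. By Stirling's formula, $L^{-2}\log\binom{m-(\gamma-1)N}{N}\to s(\nu)$ if $m/L^2\to M$, $N/L^2\to\nu$ and $\gamma N\le m$. Lemma \ref{lem:rods} then gives $p(\xi)=\max_\nu(s(\nu)+\xi\nu)$. By Legendre duality,
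\begin{equation}
\label{eq:leg}
\inf_\xi\big(p(\xi)-\xi\nu\big)=\begin{cases}s(\nu),&0\le\nu\le\nu_r,\\-\infty,&\nu>\nu_r.\end{cases}
\end{equation}
Entropy is nonnegative, so Theorem \ref{thm:entropy} and \eqref{eq:leg} show that
\begin{equation}
\label{eq:dens}
\tr\Gamma\cV\ll d^{2r-2}L^2\quad\Longrightarrow\quad\limsup L^{-2}\tr\Gamma\cN\le\nu_r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\eqref{p1} Whenever $\mathfrak n\ge1$, let $\Gamma$ be the spectral projection for these eigenvalues, divided by $\mathfrak n$. Then $\tr\Gamma\cV\le EL^2$ and $\sP(\Gamma)=\log\mathfrak n+\xi N$. If $\nu>\nu_r$, \eqref{eq:dens} shows that this can happen only finitely often. If $\nu<\nu_r$, Theorem \ref{thm:entropy} and \eqref{eq:leg} give $\limsup L^{-2}\log\mathfrak n\le s(\nu)$. The matching lower bound follows from Proposition \ref{prop:trial} and the min--max principle, since $d^{2r}\ll E$.

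\eqref{p2} Adding $\mathcal W$ changes $\log\mathcal Z$ by at most $\|\mathcal W\|/T=o(L^2)$, so for the first limit we may take $\mathcal W=0$. By Proposition \ref{prop:trial} and the min--max principle,
\[
\mathcal Z\ge e^{-Cd^{2r}L^2/T}\sum_{N\le m_L/\gamma}\binom{m_L-(\gamma-1)N}{N}e^{\mu N/T}.
\]
Lemma \ref{lem:rods} gives $\liminf L^{-2}\log\mathcal Z\ge p(\xi)$. On the other hand, the Gibbs state $\Gamma$ satisfies
\[
0\le\log\mathcal Z=-\tr\Gamma\log\Gamma+\frac\mu T\tr\Gamma\cN-\frac1T\tr\Gamma\cV .
\]
The first two terms are $O(L^2)$, because $\dim\sH\le CL^2$. Hence $\tr\Gamma\cV\le C_\xi TL^2\ll d^{2r-2}L^2$. Since $\cV\ge0$, we also have $\log\mathcal Z\le\sP(\Gamma)+o(L^2)$, and Theorem \ref{thm:entropy} gives the upper bound.

As functions of $\mu/T$, the quantities $L^{-2}\log\mathcal Z$ are convex, with or without $\mathcal W$. They converge pointwise to the smooth function $p$. So their derivatives $\langle\cN\rangle/L^2$ converge to $p'$, locally uniformly. Differentiating \eqref{eq:y} gives the formula for $p'$.

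\eqref{p3} Let $\Gamma$ be the Gibbs state. If $T=0$, let it be the part of the given ground state which is block diagonal in $\cN$; this has the same energy and mean particle number. We use the variational principle, $\log\dim\sF\le CL^2$, and Proposition \ref{prop:trial} with $N=\lfloor m_L/\gamma\rfloor$:
\[
\tr\Gamma\cV-\mu\langle\cN\rangle\le-\mu\lfloor m_L/\gamma\rfloor+C(d^{2r}+T)L^2+2\|\mathcal W\|=-\mu L^2(\nu_r+o(1)).
\]
Since $\cV\ge0$, this gives $\liminf\langle\cN\rangle/L^2\ge\nu_r$. It also gives $\tr\Gamma\cV\le C\mu L^2\ll d^{2r-2}L^2$, and the reverse inequality follows from \eqref{eq:dens}.
\end{proof}

\begin{thebibliography}{BEWZ22}

\bibitem[Ati57]{Ati57} M. F. Atiyah. Vector bundles over an elliptic curve. \emph{Proc. London Math. Soc.} (3), 7:414--452, 1957.

\bibitem[BEWZ22]{BEWZ22} S. Becker, M. Embree, J. Wittsten, and M. Zworski. Mathematics of magic angles in a model of twisted bilayer graphene. \emph{Probab. Math. Phys.}, 3:69--103, 2022.

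\bibitem[BHZ23]{BHZ23} S. Becker, T. Humbert, and M. Zworski. Integrability in the chiral model of magic angles. \emph{Comm. Math. Phys.}, 403:1153--1169, 2023.

\bibitem[DLK$^+$23]{DLK23} J. Dong, P. Ledwith, E. Khalaf, J. Y. Lee, and A. Vishwanath. Many-body ground states from decomposition of ideal higher Chern bands: applications to chirally twisted graphene multilayers. \emph{Phys. Rev. Research}, 5:023166, 2023.

\bibitem[DO94]{DO94} A. Dasni\`eres de Veigy and S. Ouvry. Equation of state of an anyon gas in a strong magnetic field. \emph{Phys. Rev. Lett.}, 72:600, 1994.

\bibitem[Don83]{Don83} S. K. Donaldson. A new proof of a theorem of Narasimhan and Seshadri. \emph{J. Differential Geom.}, 18:269--277, 1983.

\bibitem[DZZ25]{DZZ25} S. Dyatlov, H. Zeng, and M. Zworski. WKB structure in a scalar model of flat bands. arXiv:2508.18021, 2025.

\bibitem[Hal83]{Hal83} F. D. M. Haldane. Fractional quantization of the Hall effect: a hierarchy of incompressible quantum fluid states. \emph{Phys. Rev. Lett.}, 51:605, 1983.

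\bibitem[Hal91]{Hal91} F. D. M. Haldane. ``Fractional statistics'' in arbitrary dimensions: a generalization of the Pauli principle. \emph{Phys. Rev. Lett.}, 67:937, 1991.

\bibitem[H\"or90]{Hor90} L. H\"ormander. \emph{An introduction to complex analysis in several variables}. Third edition, North-Holland, 1990.

\bibitem[LRY19]{LRY19} E. H. Lieb, N. Rougerie, and J. Yngvason. Local incompressibility estimates for the Laughlin phase. \emph{Comm. Math. Phys.}, 365:431--470, 2019.

\bibitem[LS09]{LS09} M. Lewin and R. Seiringer. Strongly correlated phases in rapidly rotating Bose gases. \emph{J. Stat. Phys.}, 137:1040--1062, 2009.

\bibitem[LTKV20]{LTKV20} P. Ledwith, G. Tarnopolsky, E. Khalaf, and A. Vishwanath. Fractional Chern insulator states in twisted bilayer graphene: an analytical approach. \emph{Phys. Rev. Research}, 2:023237, 2020.

\bibitem[LVK22]{LVK22} P. Ledwith, A. Vishwanath, and E. Khalaf. Family of ideal Chern flatbands with arbitrary Chern number in chiral twisted graphene multilayers. \emph{Phys. Rev. Lett.}, 128:176404, 2022.

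\bibitem[LY25]{LY25} B. Li and M. Yang. Flat bands, Dirac cones, and higher-order band crossings in twisted multilayer graphene. arXiv:2508.02011, 2025.

\bibitem[LZ26]{LZ26} Y. Liu and Z. Zhu. Evaluate Laughlin spectral gap lower bound in vortexable bands. arXiv:2611.17871, 2026.

\bibitem[MS26]{MS26} S. Moitra and I. Sodemann Villadiego. Instability of Laughlin fractional quantum Hall liquids into gapless power-law correlated states with continuous exponents in ideal Chern bands: rigorous results from plasma mapping. \emph{Phys. Rev. B}, 113:L161102, 2026.

\bibitem[Ope26]{Ope26} OpenAI. A Fock-space inequality and the Laughlin spectral gap. Preprint, github.com/openai/math, 2026.

\bibitem[Pre26]{Pre26} \emph{Microscopic organization of fractional Chern and quantum Hall fluids: quantum geometry, bulk compression, and fractional defects}. Preprint, arXiv:2612.12659, 2026.

\bibitem[Sak82]{Sak82} M. Sakai. \emph{Quadrature domains}. Lecture Notes in Mathematics 934, Springer, 1982.

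\bibitem[SK26]{SK26} M. G. Scheer and E. Khalaf. A hierarchy of exact lower bounds on the Laughlin spectral gap. arXiv:2610.18854, 2026.

\bibitem[SS21]{SS21} Y. Sheffer and A. Stern. Chiral magic-angle twisted bilayer graphene in a magnetic field: Landau level correspondence, exact wave functions, and fractional Chern insulators. \emph{Phys. Rev. B}, 104:L121405, 2021.

\bibitem[St\v{r}82]{Str82} P. St\v{r}eda. Theory of quantised Hall conductivity in two dimensions. \emph{J. Phys. C}, 15:L717, 1982.

\bibitem[SY20]{SY20} R. Seiringer and J. Yngvason. Emergence of Haldane pseudo-potentials in systems with short-range interactions. \emph{J. Stat. Phys.}, 181:448--464, 2020.

\bibitem[TK85]{TK85} S. A. Trugman and S. Kivelson. Exact results for the fractional quantum Hall effect with general interactions. \emph{Phys. Rev. B}, 31:5280, 1985.

\bibitem[TKV19]{TKV19} G. Tarnopolsky, A. Kruchkov, and A. Vishwanath. Origin of magic angles in twisted bilayer graphene. \emph{Phys. Rev. Lett.}, 122:106405, 2019.

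\bibitem[Tu93]{Tu93} L. W. Tu. Semistable bundles over an elliptic curve. \emph{Adv. Math.}, 98:1--26, 1993.

\bibitem[WKL23]{WKL23} J. Wang, S. Klevtsov, and Z. Liu. Origin of model fractional Chern insulators in all topological ideal flatbands: explicit color-entangled wave function and exact density algebra. \emph{Phys. Rev. Research}, 5:023167, 2023.

\bibitem[WL22]{WL22} J. Wang and Z. Liu. Hierarchy of ideal flatbands in chiral twisted multilayer graphene models. \emph{Phys. Rev. Lett.}, 128:176403, 2022.

\bibitem[WRB14]{WRB14} Y.-L. Wu, N. Regnault, and B. A. Bernevig. Haldane statistics for fractional Chern insulators with an arbitrary Chern number. \emph{Phys. Rev. B}, 89:155113, 2014.

\bibitem[Wu94]{Wu94} Y.-S. Wu. Statistical distribution for generalized ideal gas of fractional-statistics particles. \emph{Phys. Rev. Lett.}, 73:922, 1994.

\bibitem[XPP$^+$21]{XPP21} Y. Xie, A. Pierce, J. M. Park, et al. Fractional Chern insulators in magic-angle twisted bilayer graphene. \emph{Nature}, 600:439--443, 2021.

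\bibitem[Yan23]{Yan23} M. Yang. Flat bands and high Chern numbers in twisted multilayer graphene. \emph{J. Math. Phys.}, 64(11), 2023.

\end{thebibliography}
\end{document}
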